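\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\ndeg}{\mathrm{ndeg}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\Ot}{\widetilde{O}}

\title{Near-Linear Spectral Sparsifiers for CSPs\\ in Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khanna, Putterman, and Sudan defined spectral sparsifiers for Boolean constraint satisfaction problems (CSPs). They constructed sparsifiers with $\Ot(n^2/\eps^2)$ constraints for field-affine predicates, and asked which CSPs admit near-linear size.

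We prove that near-linear size suffices for every fixed predicate whose unsatisfying assignments are the Boolean solutions of a real linear equation. More generally, an equation of degree $d$ gives spectral sparsifiers with $\Ot(n^d/\eps^2)$ constraints, computable in polynomial time. This is the bound that the polynomial method gives for combinatorial sparsifiers. Our sparsifiers preserve the energy of every distribution over assignments, of which threshold rounding is a special case.

As consequences, at each arity the field-affine bound drops from quadratic to near-linear for all but finitely many primes. We also determine exactly which predicates have non-trivial spectral sparsifiers, and the optimal exponent for every ternary predicate other than parity. For the same polynomial representations we construct deterministic, efficiently certifiable sparsifiers with $O(n^d)$ constraints and approximation factor $O(\log n)$.

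Our results do not cover parity of three or more variables. We show that extending them to parity of every fixed arity would yield new lower bounds for static data structures over $\F_2$.
\end{abstract}

\section{Introduction}

A spectral sparsifier of a graph preserves the energy of every real potential, while a cut sparsifier only has to handle Boolean ones. For graphs and hypergraphs the stronger guarantee costs at most logarithmic factors in size. For CSPs, the general construction of \cite{KPS25b} has size roughly the square of the combinatorial bound. In this work we remove this loss whenever the combinatorial bound comes from a polynomial over the reals.

\subsection{Background}

\subsubsection{Graphs and Hypergraphs}

Bencz\'ur and Karger \cite{BK96} gave near-linear cut sparsifiers for graphs. Spielman and Teng \cite{ST11} introduced spectral sparsifiers, which can be built by sampling with leverage scores \cite{SS11}, or deterministically and with linear size \cite{BSS09}. Soma and Yoshida \cite{SY19} carried the notion to hypergraphs, where chaining arguments later gave near-linear size \cite{KKTY21,JLS23,Lee23}. These results extend to sums of squared seminorms \cite{JLLS23}. In all of them, each term of the energy is a convex function of the potential.

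\subsubsection{Combinatorial CSP Sparsification}

Kogan and Krauthgamer \cite{KK15} asked how many re-weighted constraints are needed to approximate the value of every assignment to a CSP. Code sparsification \cite{KPS24,KPS25a} gives an efficient general answer. If a predicate is satisfied exactly when some degree-$d$ polynomial over an Abelian group is nonzero, then $\Ot(n^d/\eps^2)$ constraints suffice. Such polynomials were used earlier for kernelization \cite{CJP20}. Brakensiek and Guruswami \cite{BG25} characterized the optimal size, non-constructively, through non-redundancy and chain length. A theory for real-valued codes is developed in \cite{KPS26}.

\subsubsection{Spectral CSP Sparsification}

The spectral notion for CSPs is due to Khanna, Putterman, and Sudan \cite{KPS25b}. Their main theorem treats the \emph{field-affine} predicates $\mathbf{1}[\sum_i a_iy_i\neq b \bmod p]$ and gives size $\Ot(n^2/\eps^2)$, up to factors of $\log p$. Applied to monomials, it gives $\Ot(n^{2d}/\eps^2)$ in degree $d$. They asked which CSPs have near-linear spectral sparsifiers, whether chaining can produce them, and whether CSP sparsifiers can be certified. The first question is also raised in \cite{BG25}.

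The obstacle they identify is that the energy of a constraint is not convex. Their example, given for $4$-XOR, applies equally to $\mathbf{1}[y_1+y_4\ne y_2+y_3]$: the energy vanishes at $(0,0,\frac12,\frac12)$ and at $(0,\frac12,0,\frac12)$, and equals $1$ at their sum. Spectral sparsification can also be strictly harder than combinatorial sparsification. Yoshida \cite{Yos26} showed that Eulerian digraphs, which have near-linear cut sparsifiers, can require about $n^{3/2}$ arcs for the directed energy.

\subsection{Our Contributions}

An instance $C$ of $\mathrm{CSP}(P)$, for $P:\zo^r\to\zo$, consists of constraints $c_1,\dots,c_m$ with weights $w_j>0$. Each $c_j$ applies $P$ to $r$ of the $n$ variables. A \emph{re-weighting} $\hat C$ assigns new weights $\hat w_j\ge0$, and its \emph{size} is the number of nonzero weights.

\begin{definition}
The \emph{energy} of a distribution $\mu$ on assignments is
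\[
Q_C(\mu)=\sum_{j} w_j\,\Pr_{y\sim\mu}[c_j(y)=1]^2 .
\]
For $x\in[0,1]^n$ and $\theta\in[0,1]$, put $x^{(\theta)}_i=\mathbf{1}[x_i\ge\theta]$. We write $Q_C(x)$ for the energy of the law of $x^{(\theta)}$ with $\theta$ uniform. As in \cite{KPS25b}, $\hat C$ is a \emph{$(1\pm\eps)$ spectral sparsifier} if $Q_{\hat C}(x)\in(1\pm\eps)Q_C(x)$ for all $x\in[0,1]^n$.
\end{definition}

Our bounds depend on a parameter known in query complexity as the nondeterministic degree \cite{dW03}.

\begin{definition}
$\ndeg(P)$ is the least degree of a real polynomial $f$ such that $P(y)=1\iff f(y)\ne0$ for all $y\in\zo^r$.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
Fix a non-constant predicate $P$ and let $d=\ndeg(P)$. There is a randomized polynomial-time algorithm that, given a weighted instance $C$ of $\mathrm{CSP}(P)$ and $\eps\in(0,1)$, returns with high probability a $(1\pm\eps)$ spectral sparsifier $\hat C$ of size
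\[
O_P\!\left(\frac{n^d\log^5(n/\eps)}{\eps^2}\right).
\]
Moreover, $Q_{\hat C}(\mu)\in(1\pm\eps)Q_C(\mu)$ for every distribution $\mu$ on $\zo^n$.
\end{theorem}

The case $d=1$ gives near-linear size for exact-cardinality constraints such as $\mathbf{1}[y_1+y_2+y_3\ne1]$, and for the non-convex example above. Since $\mu$ is arbitrary, one sparsifier serves threshold rounding, independent rounding, hyperplane rounding and every other rounding scheme.

Theorem~\ref{thm:main} follows from a statement with explicit constants and no restriction on arity (Theorem~\ref{thm:model}). To list the consequences, say that $P$ \emph{projects to} $\AND_c$ if substituting constants and literals for its arguments can produce $Y_1\wedge\dots\wedge Y_c$.

\begin{corollary}\label{cor:apps}
The following bounds hold for $(1\pm\eps)$ spectral sparsifiers, and the upper bounds are achieved in randomized polynomial time. In items 1--4 the arity $r$ is fixed.
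\begin{enumerate}
\item Every field-affine predicate over a prime $p>(r+1)^{(r+1)/2}$ has sparsifiers of size $\Ot(n/\eps^2)$.
\item A predicate with exactly one satisfying assignment requires size $\Omega(n^r)$. Every other predicate has sparsifiers of size $\Ot(n^{r-1}/\eps^2)$.
\item Let $P$ be a non-constant ternary predicate other than $y_1\oplus y_2\oplus y_3$ and its negation. Let $c$ be largest such that $P$ projects to $\AND_c$. Then size $\Ot(n^c/\eps^2)$ is sufficient and size $\Omega(n^c)$ is necessary.
\item A symmetric predicate that is unsatisfied at exactly $s$ Hamming weights has sparsifiers of size $\Ot(n^s/\eps^2)$.
\item A hedge is a set of edges, and it is cut if any of them is cut. Hedge-graphs with at most $r$ edges per hedge have sparsifiers of size $\Ot(rn/\eps^2)$, for every $r$.
\end{enumerate}
\end{corollary}

Items 2 and 3 are spectral versions of classification theorems of \cite{KPS25a}. We next address certification, at the price of a logarithmic approximation factor.

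\begin{theorem}\label{thm:cert}
Fix a non-constant predicate $P$ and let $d=\ndeg(P)$. A deterministic polynomial-time algorithm finds, for any instance $C$, a re-weighting $\hat C$ of size $O(n^d)$ such that
\[
Q_C(x)/\alpha\le Q_{\hat C}(x)\le\alpha\,Q_C(x)\quad\text{for all }x\in[0,1]^n,\qquad \alpha=O_P(\log n).
\]
This guarantee follows from two semidefinite inequalities that can be checked in polynomial time.
\end{theorem}

Parity of three or more variables has $\ndeg\ge2$, so our theorems give it nothing new. Our last result identifies an obstacle to extending them. A \emph{linear data structure} for a code $\mathcal L\subseteq\F_2^N$, with space $S$ and query time $k$, is a matrix in $\F_2^{N\times S}$ that has at most $k$ ones per row and whose column span contains $\mathcal L$.

\begin{theorem}\label{thm:barrier}
There is an explicit family of codes $\mathcal L\subseteq\F_2^N$ of dimension at most $N^{0.997}$ with the following property. Fix $k$ and $\delta\in(0,1)$. If all $2k$-XOR instances have $(1\pm\frac13)$ spectral sparsifiers of size $O(n^{1+\delta})$, then every linear data structure for $\mathcal L$ with query time $k$ has space $\Omega(N^{(1-\delta)/(1+\delta)})$.
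\end{theorem}

Near-linear sparsifiers for parity of every fixed arity would thus force space $N^{1-o(1)}$ for every constant query time. In dimension $R$, cell sampling \cite{Sie04,Lar12} gives only $R\,(N/R)^{O(1/k)}$. We know of no explicit problem over $\F_2$ with $R\le N^{1-\Omega(1)}$ for which the stronger bound has been proved; see \cite{DGW19} for related barriers.

\subsection{Technical Overview}

We describe the proof of Theorem~\ref{thm:main} for unit weights and $d=1$. Write $v_j=\Pr_\mu[c_j=1]$, so that the energy is $\|v\|_2^2$. The proof in \cite{KPS25b} expands each square and preserves the weight of constraints satisfied at each \emph{pair} of thresholds. These products span a code of dimension about $n^2$, which accounts for their bound. We work with the vector $v$ directly.

\subsubsection{Inequalities That Survive Averaging}

Let $\ell_j(y)$ be the integer affine form defining $c_j$. Since $y$ is Boolean, $c_j(y)\le|\ell_j(y)|\le B\,c_j(y)$ for a constant $B$. The vectors $\ell(y)$ lie in a subspace of dimension at most $n+1$. If $\Pi$ is the orthogonal projection onto it, then $\ell(y)=\Pi\ell(y)$, and so
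\[
c_j(y)\le B\sum_k|\Pi_{jk}|\,c_k(y)\qquad\text{for every }y .
\]
This inequality is linear in the values of the constraints, so it also holds for $v$. Cauchy--Schwarz then gives $v_j^2\le B^2\Pi_{jj}\|v\|_2^2$. Thus the leverage score $\Pi_{jj}$ bounds the share of the energy that constraint $j$ can carry. The argument is in the spirit of rank bounds for design matrices \cite{BDWY11}.

\subsubsection{Dominating a Random Signed Sum}

Bounding individual shares is not enough, because a union bound over potentials would cost another factor of $n$. Our key lemma extends the inequality above to random sums. For any set $J$ of constraints and Gaussian coefficients $g_j$, it gives
\[
\sum_{j\in J}g_jc_j(y)\le\Lambda\sum_k u_k\,c_k(y)\qquad\text{for every }y,
\]
where $\E\Lambda=O(B\sqrt{\log m})$ and $\|u\|_2^2=\sum_{j\in J}\Pi_{jj}$. We prove this on single assignments, where a Gaussian comparison lets us replace $c_j$ by $\ell_j$. Only afterwards do we average over $\mu$. The result bounds the Gaussian width of every coordinate projection of the set of vectors $v$, scaled to unit energy.

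\subsubsection{From Widths to Sparsifiers}

Small widths of all projections rule out large shattered sets, and this yields small $\ell_\infty$ nets \cite{ABCH97}. Srebro, Sridharan, and Tewari \cite{SST10} used the same route for smooth losses. Chaining over such nets controls sums of squares, as in \cite{Rud99,JLS23,Lee23}. We conclude that deleting or doubling each low-leverage constraint at random changes all energies by a relative error of $\Ot(\sqrt{n/m})$. Repeating this step, as in \cite{CP15}, gives the sparsifier.

\subsubsection{Discussion}

\begin{enumerate}
\item The algorithm computes only the leverage scores of one explicit matrix per round. The non-convexity of the energy is handled entirely in the analysis.
\item Characteristic zero enters through the orthogonal projection. Modulo a small prime, a constraint can be unsatisfied while its integer form is nonzero, so the bound $|\ell_j|\le Bc_j$ fails.
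\item We leave open the optimal size for parity of fixed arity, the removal of the logarithmic factors, and the best approximation factor that can be certified.
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:prelim} defines linear models and states the tools we cite. Section~\ref{sec:model} sparsifies any instance with such a model. Section~\ref{sec:apps} derives Theorem~\ref{thm:main} and Corollary~\ref{cor:apps}. Sections~\ref{sec:cert} and~\ref{sec:barrier} prove Theorems~\ref{thm:cert} and~\ref{thm:barrier}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\log$ is to base $2$, and $K$ denotes an absolute constant that may change from line to line. Unmarked vector norms are Euclidean, and $\|\cdot\|_F$ is the Frobenius norm.

\subsection{Linear Models}

We allow constraints to be arbitrary functions $c_j:\Omega\to\zo$ on a finite set $\Omega$ of assignments.

\begin{definition}
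Let $B\ge1$. A \emph{$(D,B)$-model} for $C$ consists of a map $\varphi:\Omega\to\R^D$ and rational matrices $A_1,\dots,A_m$, each with $D$ columns, such that
\[
c_j(y)\le\|A_j\varphi(y)\|\le B\,c_j(y)\qquad\text{for all }j\text{ and all }y\in\Omega .
\]
We write $M_C=\sum_jw_jA_j^TA_j$.
\end{definition}

A model does not involve the weights, so it remains valid under re-weighting.

\subsection{Tools}

The following two facts about Gaussian processes are standard \cite{BLM13}. The first is the Sudakov--Fernique inequality, and the second follows from Gaussian concentration.

\begin{fact}\label{fact:SF}
Let $(X_y)$ and $(Y_y)$ be centered Gaussian processes on a finite index set. If $\E(X_y-X_{y'})^2\le\E(Y_y-Y_{y'})^2$ for all $y,y'$, then $\E\max_yX_y\le\E\max_yY_y$.
\end{fact}

\begin{fact}\label{fact:max}
If $F_1,\dots,F_s$ are $L$-Lipschitz functions of a standard Gaussian vector, then $\E\max_iF_i\le\max_i\E F_i+L\sqrt{2\ln s}$.
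\end{fact}

A set $\mathcal F\subseteq\R^I$ \emph{$\gamma$-shatters} $J\subseteq I$ if there is $h\in\R^J$ with the following property: for every $\sigma\in\{\pm1\}^J$, some $\zeta\in\mathcal F$ satisfies $\sigma_j(\zeta_j-h_j)\ge\gamma$ for all $j\in J$.

\begin{theorem}[{\cite{ABCH97}; see \cite[Theorem 12.8]{AB99}}]\label{thm:cover}
Let $\mathcal F\subseteq[0,1]^I$, $0<\gamma\le1$ and $s\ge1$. Suppose $\mathcal F$ does not $(\gamma/4)$-shatter any set of size more than $s$. Then $\mathcal F$ is covered by at most $\exp(Ks\log^2(2|I|/\gamma))$ balls of radius $\gamma$ in $\ell_\infty$.
\end{theorem}

\begin{theorem}[\cite{BSS09}]\label{thm:BSS}
Given $M=\sum_jw_ja_ja_j^T$ with $a_j\in\R^D$ and $w_j>0$, one can find in deterministic polynomial time weights $\hat w_j\ge0$, of which $O(D)$ are nonzero, such that $M\preceq\sum_j\hat w_ja_ja_j^T\preceq2M$.
\end{theorem}

\section{Spectral Sparsification from a Linear Model}\label{sec:model}

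This section proves the following theorem.

\begin{theorem}\label{thm:model}
Let $C$ have a $(D,B)$-model, and let $\eps\in(0,1)$. Given the weights, the matrices $A_j$, $B$ and $\eps$, a randomized polynomial-time algorithm returns, with probability at least $1-(2D)^{-10}$, a re-weighting $\hat C$ of size
\[
O\!\left(\frac{B^2D\log^5(2BD/\eps)}{\eps^2}\right)
\]
such that $Q_{\hat C}(\mu)\in(1\pm\eps)Q_C(\mu)$ for every distribution $\mu$ on $\Omega$.
\end{theorem}

\subsection{Related Matrices}

Fix an instance with $m\ge2$ constraints and positive weights. Define
\[
f_j(y)=\sqrt{w_j}\,c_j(y),\qquad \ell_j(y)=\sqrt{w_j}\,A_j\varphi(y),
\]
so that $f_j(y)\le\|\ell_j(y)\|\le Bf_j(y)$. Let $\ell(y)$ be the concatenation of the vectors $\ell_j(y)$.

Stack the matrices $\sqrt{w_j}A_j$, and let $\Pi$ be the orthogonal projection onto the column span of the result. Its blocks are $\Pi_{jk}=\sqrt{w_jw_k}\,A_jM_C^{+}A_k^T$, where $M_C^+$ is the pseudoinverse. The \emph{leverage score} of constraint $j$ is
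\[
\tau_j=\mathrm{tr}\,\Pi_{jj}=w_j\,\mathrm{tr}(A_jM_C^+A_j^T).
\]
Because $\Pi$ is an orthogonal projection of rank at most $D$,
\begin{equation}\label{eq:proj}
\Pi\ell(y)=\ell(y),\qquad\sum_k\|\Pi_{jk}\|_F^2=\tau_j,\qquad\sum_j\tau_j\le D .
\end{equation}

A distribution $\mu$ has $Q_C(\mu)=\|\E_\mu f\|^2$. We therefore study the compact set
\[
Z=\Big\{z=\sum_{y\in\Omega}\nu(y)f(y)\ :\ \nu\ge0,\ \|z\|\le1\Big\}\subseteq\R_{\ge0}^m .
\]

\begin{definition}
For $J\subseteq[m]$, define
\[
u^J_k=\Big(\sum_{j\in J}\|\Pi_{jk}\|_F^2\Big)^{1/2},\qquad H_J(y)=\sum_{k=1}^m u^J_kf_k(y).
\]
\end{definition}

By \eqref{eq:proj}, $\|u^J\|^2=\sum_{j\in J}\tau_j$. For $z=\sum_y\nu(y)f(y)\in Z$, Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
\sum_y\nu(y)H_J(y)=\langle u^J,z\rangle\le\Big(\sum_{j\in J}\tau_j\Big)^{1/2}.
\end{equation}

\begin{claim}\label{clm:dom}
For all $J$ and $y$, we have $\big(\sum_{j\in J}f_j(y)^2\big)^{1/2}\le B\,H_J(y)$. Consequently, $z_j\le B\sqrt{\tau_j}$ for all $z\in Z$ and all $j$.
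\end{claim}

\begin{proof}
Let $\Pi_{Jk}$ be the stack of the blocks $\Pi_{jk}$ for $j\in J$, so that $\|\Pi_{Jk}\|_F=u^J_k$. By \eqref{eq:proj}, the part of $\ell(y)$ indexed by $J$ equals $\sum_k\Pi_{Jk}\ell_k(y)$. Hence
\[
\Big(\sum_{j\in J}f_j(y)^2\Big)^{1/2}\le\Big\|\sum_k\Pi_{Jk}\ell_k(y)\Big\|\le\sum_ku^J_k\|\ell_k(y)\|\le B\,H_J(y).
\]
For the second statement, take $J=\{j\}$, sum against $\nu$, and apply \eqref{eq:CS}.
\end{proof}

\subsection{Bounding the Gaussian Width}

\begin{lemma}\label{lem:width}
Let $J\subseteq[m]$, and let $(g_j)_{j\in J}$ be independent standard Gaussians. There is a random variable $\Lambda\ge0$ with $\E\Lambda\le KB\sqrt{\log m}$ such that
\begin{equation}\label{eq:key}
\sum_{j\in J}g_jf_j(y)\le\Lambda\,H_J(y)\qquad\text{for all }y\in\Omega .
\end{equation}
Consequently,
\[
\E\max_{z\in Z}\sum_{j\in J}g_jz_j\le KB\Big(\log m\cdot\sum_{j\in J}\tau_j\Big)^{1/2}.
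\]
\end{lemma}

\begin{proof}
Write $u=u^J$ and $H=H_J$. If $H(y)=0$, then both sides of \eqref{eq:key} vanish by Claim~\ref{clm:dom}. In particular, we may assume $u\ne0$.

\emph{Step 1: few scales.} Put $b_k=u_k\sqrt{w_k}$, so that $H(y)=\sum_kb_kc_k(y)$. If $H(y)>0$ and $b_k$ is the largest term of this sum, then $b_k\le H(y)\le mb_k$. Let
\[
\mathcal T=\{2^ib_k:\ b_k>0,\ 0\le i\le\lceil\log m\rceil\}.
\]
Then $|\mathcal T|\le m^2$, and every $y$ with $H(y)>0$ has some $T\in\mathcal T$ with $H(y)\le T\le2H(y)$.

Let $\Omega_T=\{y:H(y)\le T\}$, and discard from $\mathcal T$ any $T$ for which this set is empty. Define
\[
X_T=\frac1T\max_{y\in\Omega_T}\sum_{j\in J}g_jf_j(y),\qquad\Lambda=2\max\Big(0,\max_{T\in\mathcal T}X_T\Big).
\]
With this choice, \eqref{eq:key} holds. It remains to bound $\E\Lambda$.

\emph{Step 2: comparison with a linear process.} For all $j,y,y'$,
\[
|f_j(y)-f_j(y')|\le\|\ell_j(y)-\ell_j(y')\| .
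\]
Indeed, the left side is zero if $c_j(y)=c_j(y')$. Otherwise it equals $\sqrt{w_j}$, and one of $\ell_j(y),\ell_j(y')$ is zero while the other has norm at least $\sqrt{w_j}$.

Let $G$ have the same block structure as $\ell(y)$, with independent standard Gaussian entries in the blocks $j\in J$ and zeros elsewhere. By Fact~\ref{fact:SF},
\[
\E X_T\le\frac1T\,\E\max_{y\in\Omega_T}\langle G,\ell(y)\rangle .
\]

\emph{Step 3: bounding the linear process.} Since $\Pi$ is symmetric, the $k$th block of $\Pi G$ is the image of $(G_j)_{j\in J}$ under $\Pi_{Jk}^T$, a matrix of Frobenius norm $u_k$. This block is zero if $u_k=0$. Otherwise $\|(\Pi G)_k\|/u_k$ is a $1$-Lipschitz function of $G$ with mean at most $1$. By Fact~\ref{fact:max}, the variable
\[
W=\max_{k:\,u_k>0}\|(\Pi G)_k\|/u_k
\]
satisfies $\E W\le1+\sqrt{2\ln m}$. For every $y$,
\[
\langle G,\ell(y)\rangle=\langle\Pi G,\ell(y)\rangle\le W\sum_ku_k\|\ell_k(y)\|\le WB\,H(y).
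\]
Therefore $\E X_T\le B(1+\sqrt{2\ln m})$ for every $T\in\mathcal T$.

\emph{Step 4: all scales at once.} By Claim~\ref{clm:dom}, each $X_T$ is a $B$-Lipschitz function of $g$. Apply Fact~\ref{fact:max} to these at most $m^2$ functions together with the zero function. This gives $\E\Lambda\le KB\sqrt{\log m}$.

For the final statement, sum \eqref{eq:key} against $\nu$ and apply \eqref{eq:CS}.
\end{proof}

\subsection{Constructing Nets}

From now on, let
\[
I=\{j:\tau_j\le2D/m\},\qquad\rho=B\sqrt{2D/m},\qquad L=\lceil\log m\rceil .
\]
By \eqref{eq:proj}, $|I|\ge m/2$. By Claim~\ref{clm:dom}, the set $\mathcal F=\{(z_j/\rho)_{j\in I}:z\in Z\}$ lies in $[0,1]^I$.

\begin{claim}\label{clm:shatter}
If $\mathcal F$ $\gamma$-shatters $J\subseteq I$, then $|J|\le K\gamma^{-2}\log m$.
\end{claim}

\begin{proof}
Let $h$ witness the shattering. Given Gaussians $(g_j)_{j\in J}$, choose the $\zeta\in\mathcal F$ that corresponds to their signs. Then
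\[
\sum_{j\in J}g_j\zeta_j\ge\sum_{j\in J}g_jh_j+\gamma\sum_{j\in J}|g_j| .
\]
The right side has expectation $\gamma\sqrt{2/\pi}\,|J|$. By Lemma~\ref{lem:width}, the expected maximum of the left side over $\mathcal F$ is at most
\[
\rho^{-1}KB\sqrt{\log m\cdot|J|\cdot2D/m}=K\sqrt{|J|\log m}.
\]
Comparing the two bounds proves the claim.
\end{proof}

\begin{claim}\label{clm:nets}
There are sets $Z_0=\{0\},Z_1,\dots,Z_L\subseteq Z$ with $\ln|Z_i|\le K4^i\log^3m$ such that the following holds. For every $z\in Z$ and every $i$, some $z^i\in Z_i$ satisfies $|z_j-z^i_j|\le2^{-i}\rho$ for all $j\in I$.
\end{claim}

\begin{proof}
The case $i=0$ holds because $\mathcal F\subseteq[0,1]^I$. For $i\ge1$, apply Theorem~\ref{thm:cover} with $\gamma=2^{-i-1}$. Claim~\ref{clm:shatter} lets us take $s=K4^i\log m$, and $\log(2|I|/\gamma)\le K\log m$ because $i\le L$. For each ball that meets $\mathcal F$, put into $Z_i$ one vector of $Z$ whose image lies in that ball.
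\end{proof}

\subsection{Creating Sparsifiers by Repeated Halving}

A \emph{halving step} draws independent uniform signs $\sigma_j$ for $j\in I$, and replaces $w_j$ by $(1+\sigma_j)w_j$. The other weights are unchanged, and constraints of weight zero are removed.

\begin{lemma}\label{lem:half}
With probability at least $1-m^{-10}-e^{-m/32}$, a halving step produces an instance $C'$ with at most $7m/8$ constraints such that, for every $\mu$,
\[
|Q_{C'}(\mu)-Q_C(\mu)|\le\delta(m)\,Q_C(\mu),\qquad\text{where }\ \delta(m)=KB\sqrt{D/m}\,\log^{5/2}m .
\]
\end{lemma}

\begin{proof}
The number of removed constraints is binomial with mean at least $m/4$. By the Chernoff bound, it is at least $m/8$ except with probability $e^{-m/32}$.

For $z=\E_\mu f$, we have $Q_{C'}(\mu)-Q_C(\mu)=\sum_{j\in I}\sigma_jz_j^2$. By homogeneity, it suffices to bound the absolute value of this sum by $\delta(m)$ for all $z\in Z$.

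Take the approximations $z^0=0,z^1,\dots,z^L$ from Claim~\ref{clm:nets}, and define $\Delta^i\in\R^I$ by $\Delta^i_j=(z^i_j)^2-(z^{i-1}_j)^2$. On $I$ we have $|z^i_j-z^{i-1}_j|\le3\cdot2^{-i}\rho$. Both vectors lie in $Z$, so
\[
\|\Delta^i\|\le3\cdot2^{-i}\rho\,\|z^i+z^{i-1}\|\le6\cdot2^{-i}\rho .
\]
As $z$ varies, $\Delta^i$ takes at most $|Z_i||Z_{i-1}|\le\exp(K4^i\log^3m)$ values. Hoeffding's inequality gives $\Pr[|\langle\sigma,\Delta\rangle|>\lambda\|\Delta\|]\le2e^{-\lambda^2/2}$ for each fixed $\Delta$. Take $\lambda$ to be a large constant times $2^i\log^{3/2}m$, and take a union bound over the values of $\Delta^i$ and over $i$. With probability at least $1-m^{-10}$,
\[
|\langle\sigma,\Delta^i\rangle|\le K\rho\log^{3/2}m\qquad\text{for all }z\in Z\text{ and }1\le i\le L .
\]
The part of the sum left over after the last level is at most
\[
\sum_{j\in I}|z_j^2-(z_j^L)^2|\le2^{-L}\rho\,\|z+z^L\|_1\le2\rho/\sqrt m .
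\]
Adding the $L$ increments to this remainder gives $|\sum_{j\in I}\sigma_jz_j^2|\le K\rho\log^{5/2}m$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $m_*=K_1B^2D\eps^{-2}\log^5(2BD/\eps)$, where $K_1$ is a large absolute constant. While the instance has more than $m_*$ constraints, recompute the leverage scores and perform a halving step. Abort if a step keeps more than $7/8$ of the constraints. There are $O(\log m)$ steps, and each is a polynomial-time computation with rational matrices.

Let $m_0>m_1>\cdots$ be the sizes at the start of the steps. They all exceed $m_*$ and decrease by a factor of at least $8/7$ each time. The failure probabilities in Lemma~\ref{lem:half} therefore sum to $O(m_*^{-10})$, which is at most $(2D)^{-10}$ for large $K_1$.

The function $m^{-1/4}\log^{5/2}m$ is decreasing for $m\ge e^{10}$. Hence $\delta(m_t)\le\delta(m_*)(m_*/m_t)^{1/4}$, and
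\[
\sum_t\delta(m_t)\le\frac{\delta(m_*)}{1-(7/8)^{1/4}}\le\frac{K\eps\,(\log K_1+7)^{5/2}}{\sqrt{K_1}}\le\frac\eps2 .
\]
The second inequality uses $\log m_*\le\log K_1+7\log(2BD/\eps)$, and the third holds for large $K_1$. Over all steps, each energy is multiplied by a factor between $1-\eps/2$ and $e^{\eps/2}\le1+\eps$.
\end{proof}

\section{Spectral Sparsification of Polynomial Predicates}\label{sec:apps}

\subsection{From Polynomials to Models}

\begin{claim}\label{clm:poly}
Suppose that for each $y\in P^{-1}(1)$, some real polynomial of degree at most $d$ vanishes on $P^{-1}(0)$ and not at $y$. Then some multilinear $f$ of degree at most $d$, with integer coefficients, satisfies $P(y)=1\iff f(y)\ne0$ on $\zo^r$.
\end{claim}

\begin{proof}
The multilinear polynomials of degree at most $d$ that vanish on $P^{-1}(0)$ form a subspace defined by rational equations. Let $V$ be the set of its rational points, which spans it. By hypothesis, for each satisfying $y$, the elements of $V$ that vanish at $y$ form a proper subspace of $V$. A vector space over $\mathbb Q$ is not a finite union of proper subspaces. Choose $f$ outside all of them and clear denominators.
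\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f$ from Claim~\ref{clm:poly} with $d=\ndeg(P)$, and let $B=\max_{y\in\zo^r}|f(y)|$. Let $\varphi(y)$ list the multilinear monomials of degree at most $d$ in the $n$ variables. There are $D\le(n+1)^d$ of them.

Applying $f$ to the variables of constraint $j$ gives a linear function $A_j\varphi(y)$, where $A_j$ is a single integer row. Its value is $0$ when $c_j(y)=0$, and otherwise is a nonzero integer of absolute value at most $B$. This is a $(D,B)$-model in which $B$ depends only on $P$. Theorem~\ref{thm:model} completes the proof.
\end{proof}

\subsection{Consequences}

We use the following lower bound from \cite{KPS25a}, and include its short proof.

\begin{claim}\label{clm:and}
If $P$ projects to $\AND_c$, then some instance of $\mathrm{CSP}(P)$ needs $\Omega(n^c)$ constraints in every spectral sparsifier with $\eps<1$.
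\end{claim}

\begin{proof}
Take $c$ disjoint groups of $\Omega(n)$ variables. Add a further variable to play the negation of each one, and two variables to play the constants. Use the projection to write one constraint for the conjunction of each $c$-tuple that has one variable from each group. Each constraint is the only one satisfied by some Boolean assignment, so none can be removed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
For a constant predicate a single constraint suffices, so assume that $P$ is non-constant.

\emph{Item 1.} Write $\tilde y=(1,y)$. Suppose $\tilde y$ lies in the real span of the vectors $\tilde z$ with $P(z)=0$, and choose a basis $\tilde z_1,\dots,\tilde z_s$ among them. By Cramer's rule, $\Delta\tilde y=\sum_i\lambda_i\tilde z_i$ for some integers $\lambda_i$, where $\Delta$ is a nonzero minor of a $0/1$ matrix of order at most $r+1$. Hadamard's inequality gives $|\Delta|\le(r+1)^{(r+1)/2}<p$.

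Applying the linear form $(-b,a_1,\dots,a_r)$ gives $\Delta(\sum_ia_iy_i-b)\equiv0\pmod p$, so $P(y)=0$. Thus every satisfying assignment lies outside the real affine hull of $P^{-1}(0)$. By Claim~\ref{clm:poly}, $\ndeg(P)\le1$.

\emph{Item 2.} A predicate with one satisfying assignment projects to $\AND_r$, so Claim~\ref{clm:and} applies. Otherwise, given a satisfying $y$, choose another satisfying assignment $y'$. The multilinear indicator polynomials of $y$ and $y'$ both have top coefficient $\pm1$. Their sum or their difference therefore has degree at most $r-1$. It vanishes on $P^{-1}(0)$ and not at $y$. By Claim~\ref{clm:poly}, $\ndeg(P)\le r-1$.

\emph{Item 3.} By Claim~\ref{clm:and}, it suffices to show that $\ndeg(P)\le c$. This is trivial for $c=3$, and it follows from the proof of item 2 for $c=2$. So let $c=1$, and put $U=P^{-1}(0)$.

Call the six faces and the six diagonal rectangles of the cube \emph{rectangles}. Since $P$ does not project to $\AND_2$, any rectangle with three vertices in $U$ lies in $U$. Any three vertices of the cube either lie in a rectangle or are pairwise at Hamming distance $2$. In the second case, their real plane contains no other vertex. So if the affine hull of $U$ has dimension at most $2$, it contains no vertex outside $U$, and $\ndeg(P)\le1$.

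Suppose instead that the hull has dimension $3$. If $U$ contains no rectangle, then it consists of four vertices pairwise at distance $2$. This is a parity class, which we excluded. Otherwise $U$ contains a rectangle and a vertex $y$ outside it. For any vertices $a,b$ of the rectangle at odd distance, and any $y'\in U$ outside the rectangle, the three points lie in a common rectangle. Hence $y'\oplus a\oplus b\in U$. These differences $a\oplus b$ span the $\F_2$-plane parallel to the first rectangle, so starting from $y$ we reach all four remaining vertices. Then $P\equiv0$, a contradiction.

\emph{Item 4.} If the unsatisfying weights are $k_1,\dots,k_s$, use $f(y)=\prod_{i=1}^s(y_1+\dots+y_r-k_i)$.

\emph{Item 5.} Let $\varphi(y)=y$, and give $A_j$ one row $e_a-e_b$ for each edge $\{a,b\}$ of hedge $j$. Then $\|A_jy\|^2$ counts the cut edges of the hedge. This is an $(n,\sqrt r)$-model, and Theorem~\ref{thm:model} applies.
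\end{proof}

\section{Certifiable Sparsifiers}\label{sec:cert}

We now show that any spectral approximation of the matrix $M_C$ also approximates the threshold energy, up to a logarithmic factor. The proof splits the range of thresholds into dyadic intervals. A related decomposition of the range of a potential appears in \cite{Yos26}.

\begin{lemma}\label{lem:embed}
Let $C$ have $m$ constraints and a $(D,B)$-model on $\zo^n$ in which each $A_j\varphi(y)$ depends on at most $r$ variables. Fix $x\in[0,1]^n$, and let $v_j=\Pr_\theta[c_j(x^{(\theta)})=1]$. There is a countable family of vectors $\xi_U\in\R^D$ such that, for every $j$,
\[
\frac{v_j^2}{64(r+1)^2}\le\sum_U\|A_j\xi_U\|^2\le B^2(\log m+4)\,v_j^2 .
\]
\end{lemma}

\begin{proof}
Let $\psi_j(\theta)=A_j\varphi(x^{(\theta)})$. This is a step function on $[0,1]$ with at most $r+1$ pieces. It is nonzero on a set of measure $v_j$, and there its norm lies in $[1,B]$.

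For each length $\lambda\in\{1,\frac12,\frac14,\dots\}$, let $E_\lambda$ be the union of the supports of those $\psi_j$ with $v_j\le\lambda/(2m)$. This set has measure at most $\lambda/2$. For each dyadic interval $U\subseteq[0,1]$ of length $\lambda$, define
\[
\xi_U=\int_{U\setminus E_\lambda}\varphi(x^{(\theta)})\,d\theta,\qquad\text{so that}\qquad A_j\xi_U=\int_{U\setminus E_\lambda}\psi_j(\theta)\,d\theta .
\]

For the upper bound, fix $\lambda$. Each interval of length $\lambda$ has $\|A_j\xi_U\|\le B\min(\lambda,v_j)$, and these norms sum to at most $Bv_j$. So the intervals of length $\lambda$ contribute at most $B^2v_j\min(\lambda,v_j)$. The lengths $\lambda\le v_j$ contribute at most $2B^2v_j^2$ in total. The lengths $\lambda\ge2mv_j$ contribute nothing, because then $E_\lambda$ contains the support of $\psi_j$. At most $\log m+2$ lengths remain, and each contributes at most $B^2v_j^2$.

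For the lower bound, suppose $v_j>0$. Then $\psi_j$ equals a nonzero constant on some interval of length at least $v_j/(r+1)$. Up to endpoints, this interval contains a dyadic interval $U$ of length $\lambda\ge v_j/(4(r+1))$. The set $U\setminus E_\lambda$ has measure at least $\lambda/2$. Hence $\|A_j\xi_U\|\ge v_j/(8(r+1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Merge repeated constraints, so that $m\le n^r$, and use the model from the proof of Theorem~\ref{thm:main}. Each $A_j$ is a single row, so Theorem~\ref{thm:BSS} gives a re-weighting of size $O(n^d)$ with
\begin{equation}\label{eq:psd}
M_C\preceq M_{\hat C}\preceq2M_C .
\end{equation}
These two inequalities can be checked in polynomial time. We show that they imply the guarantee.

Fix $x$, and take the vectors $\xi_U$ from Lemma~\ref{lem:embed}. Put $\beta_j=\sum_U\|A_j\xi_U\|^2$. Then
\[
\sum_jw_j\beta_j=\sum_U\xi_U^TM_C\,\xi_U,\qquad\sum_j\hat w_j\beta_j=\sum_U\xi_U^TM_{\hat C}\,\xi_U .
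\]
By \eqref{eq:psd}, these two sums are within a factor of $2$ of each other. Now use Lemma~\ref{lem:embed} to replace $\beta_j$ by $v_j^2$ in both. It follows that $Q_C(x)$ and $Q_{\hat C}(x)$ are within a factor of $128(r+1)^2B^2(\log m+4)=O_P(\log n)$ of each other.
\end{proof}

\section{Parity and Data Structure Lower Bounds}\label{sec:barrier}

Let $q=2^h$ with $h\ge2$ even, and let $N=q^3$. We identify subsets of $\F_q^3$ with their indicator vectors in $\F_2^N$. Let $\mathcal L$ be the binary span of all affine lines in $\F_q^3$. The next claim is a standard count from the theory of lifted codes \cite{GKS13}.

\begin{claim}\label{clm:dim}
$\dim\mathcal L\le63^{h/2}\le N^{0.997}$.
\end{claim}

\begin{proof}
The monomials $X^aY^bZ^c$ with $0\le a,b,c<q$ form a basis for the functions $\F_q^3\to\F_q$. Divide the $h$ binary digit positions into $h/2$ consecutive pairs. For all but $63^{h/2}$ of the monomials, some pair of positions is zero in each of $a,b,c$. We claim that such a monomial sums to zero on every line.

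Squaring a monomial, as a function on $\F_q^3$, rotates the digits of its exponents and squares its sum on each line. So we may assume that the zero pair is the most significant one. The total degree is then less than $q-1$, and a univariate polynomial of such degree sums to zero over $\F_q$.

The span of the lines over $\F_q$ is orthogonal to all these monomials, so it has dimension at most $63^{h/2}$. Extending scalars does not change dimension, so the same bound holds for $\mathcal L$.
\end{proof}

\begin{lemma}\label{lem:xor}
Suppose $\mathcal L$ has a linear data structure $A$ with space $S$ and query time $k$. Then there is a $2k$-XOR instance with $2SN+2k$ variables and $N^2$ constraints such that every $(1\pm\frac13)$ spectral sparsifier retains all of them.
\end{lemma}

\begin{proof}
For each $j\in\F_q^3$, introduce a \emph{row block} $R_j$ and a \emph{column block} $T_j$, each of $S$ variables. For each pair $(j,j')$, introduce the unit-weight constraint
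\[
(AT_{j'})_j\oplus(AR_j)_{j'} .
\]
Pad it to arity $2k$ with dummy variables, which we always set to $0$.

We view the set of satisfied constraints as an $N\times N$ matrix over $\F_2$. For any $\lambda\in\mathcal L$, we can add $\lambda\otimes e_{j'}$ to this matrix by switching on suitable variables of an all-zero block $T_{j'}$. Likewise, we can add $e_j\otimes\lambda$ using an all-zero block $R_j$.

Fix a constraint $(i,i')$, and let $t=q^2+q+1$. Let $a_1,\dots,a_t$ be the lines through $i$ with $i$ removed. Define $b_1,\dots,b_t$ in the same way for $i'$. Each family consists of disjoint sets of size $q-1$. Moreover, $\mathcal L$ contains $e_i+a_s$ and $e_{i'}+b_s$ for every $s$, and so it contains $a_s+a_{s+1}$ and $b_s+b_{s+1}$.

Starting from the zero assignment, we switch variables on in $2t-1$ stages.
\begin{itemize}
\item At stage $1$, use $T_{i'}$ to add $(e_i+a_1)\otimes e_{i'}$, and use the blocks $R_j$ with $j\in a_1$ to add $a_1\otimes(e_{i'}+b_1)$. The matrix becomes $e_i\otimes e_{i'}+a_1\otimes b_1$.
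\item At stage $2s$, use the blocks $T_{j'}$ with $j'\in b_s$ to add $(a_s+a_{s+1})\otimes b_s$. The matrix becomes $e_i\otimes e_{i'}+a_{s+1}\otimes b_s$.
\item At stage $2s+1$, use the blocks $R_j$ with $j\in a_{s+1}$ to add $a_{s+1}\otimes(b_s+b_{s+1})$. The matrix becomes $e_i\otimes e_{i'}+a_{s+1}\otimes b_{s+1}$.
\end{itemize}
No block is used twice. Give a variable the potential $1-(g-1)/(2t-1)$ if it is switched on at stage $g$, and potential $0$ if it is never switched on. A uniform threshold then selects the assignment after a uniformly random stage.

Constraint $(i,i')$ is satisfied at every stage. The remaining satisfied constraints form a rectangle of size $(q-1)^2$, and the rectangles of different stages are disjoint. So $(i,i')$ contributes $1$ to the energy, and all other constraints together contribute
\[
\eta=\frac{(q-1)^2}{2t-1}<\frac12 .
\]

Such a potential exists for every constraint. Hence every weight in a $(1\pm\frac13)$ sparsifier is at most $\frac43(1+\eta)$. If the sparsifier omitted $(i,i')$, its energy on the potential above would be at most $\frac43(1+\eta)\eta<\frac23(1+\eta)$. This contradicts the lower bound that the sparsifier must satisfy.
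\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Claim~\ref{clm:dim} gives the bound on the dimension. By Lemma~\ref{lem:xor} and the hypothesis, $N^2=O((2SN+2k)^{1+\delta})$. Rearranging gives $S=\Omega(N^{(1-\delta)/(1+\delta)})$.
\end{proof}

\end{document}
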